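\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lop}{\widehat H}
\newcommand{\emb}{\rightarrowtail}
\newenvironment{axioms}{\begin{itemize}[leftmargin=3.2em]}{\end{itemize}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counter}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

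\begin{document}

\title{Exact conditions for categorical\\ composition theorems in logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Feferman--Vaught--Mostowski (FVM) theorem states that an operation on structures respects logical equivalence. Using game comonads, Jakl, Marsden and Shah derive such a theorem for counting logic from a Kleisli law. For the full logic they need two further hypotheses: the operation preserves embeddings, and paths have minimal decompositions.

We replace both hypotheses by conditions that are necessary as well as sufficient. For a class of comonads containing the Ehrenfeucht--Fra\"iss\'e, pebbling and modal comonads, an operation with a Kleisli law satisfies the FVM theorem for the full logic if and only if duplicating the elements of its arguments does not change the theory of its value. We also determine exactly when the operation preserves the coalgebra morphisms that witness equivalence. The test does not mention the Kleisli law, and every functor preserving strong surjections passes it.

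A Kleisli law alone is not enough, however large the resources allowed on the input side. For arbitrary comonads we weaken minimality of decompositions to connectedness. As an application we prove an FVM theorem for reduced products, uniformly in the logic.
\end{abstract}

\section{Introduction}

The theory of a structure assembled from parts can often be computed from the theories of the parts. Results of this kind go back to Mostowski~\cite{Mos} and to Feferman and Vaught~\cite{FV}, and they underlie the \emph{composition methods} of finite model theory and their algorithmic applications~\cite{Mak}. An operation $H$ satisfies a Feferman--Vaught--Mostowski (FVM) theorem, from logics $L_i$ to a logic $L$, if
\begin{equation}\label{eq:fvm}
A_i\equiv_{L_i}B_i\text{ for all }i\ \implies\ H(\vec A)\equiv_L H(\vec B).
\end{equation}

\emph{Game comonads}~\cite{ADW,AS21} make it possible to study~\eqref{eq:fvm} for many logics at once. A logic is represented by a comonad. Equivalence in its counting extension becomes isomorphism of cofree coalgebras, and equivalence in the logic itself, called the \emph{full logic}, becomes the existence of a span of open pathwise-embeddings between them.

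Jakl, Marsden and Shah~\cite{JMS} showed that a Kleisli law for $H$ gives~\eqref{eq:fvm} for counting logic. Their main theorem gives~\eqref{eq:fvm} for the full logic under two more assumptions, which are retained in the journal version~\cite{JMS25}: $H$ preserves embeddings, and paths in the lifting of $H$ to coalgebras have minimal decompositions. Natural operations violate these assumptions. Adding a transitive closure does not preserve embeddings, and reduced products do not have minimal decompositions.

The most optimistic guess is that a Kleisli law suffices on its own. We show that it does not (Counterexample~\ref{c:parity}), and we find what must be added. Write $A\cdot\lambda$ for the \emph{blow-up} of $A$ in which every element is replaced by $\lambda$ indistinguishable copies. Our results concern three classes of input comonads, each contained in the one before.
\begin{enumerate}
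\item For \emph{arbitrary} comonads, minimal decompositions can be replaced by a connected category of decompositions (Theorem~\ref{t:connected}). This strictly generalises the theorem of~\cite{JMS}.
\item For \emph{tree-like} comonads, which include the embedding-preserving comonads with an arboreal category of coalgebras, neither minimality nor preservation of embeddings is needed (Theorem~\ref{t:support}).
\item For \emph{strict} comonads, which include the three standard game comonads, we obtain exact conditions. Given a Kleisli law, the FVM theorem holds if and only if $H(\vec A\cdot\lambda)$ is always equivalent to $H(\vec A)$ (Theorem~\ref{t:transfer}). The lifting of $H$ preserves the legs of the witnessing spans if and only if the projection $H(\vec A\cdot\lambda)\to H(\vec A)$ always induces an open pathwise-embedding (Theorem~\ref{t:exact}).
\end{enumerate}
When the output logic has $m$ variables or quantifier depth $m$, the last condition just says that the projection reflects relations on tuples with at most $m$ distinct entries. It is then also equivalent to the FVM theorem with parameters (Corollary~\ref{c:elementary}).

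Several ingredients have precedents. Strong surjections are the basic maps of equality-free model theory~\cite{CDJ}. Duplicating successors to turn bisimilarity into isomorphism is a standard device in modal logic, see e.g.~\cite{JW}, and Theorem~\ref{t:blowup} is a comonadic form of it. Reggio~\cite{Reg} identifies the open pathwise-embeddings of the modal comonad with the trivial fibrations of a model category. Lemma~\ref{l:lifting} extends the resulting lifting property to tree-like comonads, and we combine it with the usual retract argument of homotopical algebra. The idea of inverting a morphism along one play at a time appears in the locally invertible pairs of Abramsky and Shah~\cite{AS18}.

Section~\ref{s:prelim} recalls the setting of~\cite{JMS}, and Section~\ref{s:tree} analyses open pathwise-embeddings for tree-like comonads. Sections~\ref{s:decomp}, \ref{s:exact} and~\ref{s:counting} each prove abstract FVM theorems and then give examples. Section~\ref{s:reduced} treats reduced products. Routine proofs are in the appendix.

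\section{Preliminaries}\label{s:prelim}

\subsection{Categories of relational structures}

For a relational signature $\sigma$, let $\mathcal R(\sigma)$ be the category of $\sigma$-structures, possibly empty, and homomorphisms. Let $\mathcal R_*(\sigma)$ be its pointed version. Every comonad in this paper is defined on a category of one of these two kinds.

An \emph{embedding} is an injective homomorphism that reflects relations. Embeddings compose, and if $gf$ is an embedding then so is $f$. In particular, split monomorphisms are embeddings. A \emph{strong surjection} is a surjective homomorphism that reflects relations.

For a cardinal $\lambda\geq1$, the \emph{blow-up} $A\cdot\lambda$ has universe $A\times\lambda$, and a tuple is related when its first coordinates are related in $A$. If $A$ has the point $a_0$, then $A\cdot\lambda$ has the point $(a_0,0)$. The projection $\pi\colon A\cdot\lambda\to A$ is a strong surjection and has a section.

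\subsection{Comonads}

For a comonad $(\C,\eps,\delta)$, we write $\EM(\C)$ for the category of coalgebras and $FA=(\C A,\delta)$ for the cofree coalgebra on $A$. The comonad to which $F$ refers will be clear from its argument. Coalgebra morphisms $u\colon X\to FA$ correspond bijectively to homomorphisms $\eps u\colon X\to A$.

Our running examples are those of~\cite{ADW,AS21}.
\begin{itemize}
\item $\E_kA$ consists of the non-empty words over $A$ of length at most $k$. A tuple of words is related if the words are pairwise comparable in the prefix order and their last letters are related.
\item $\Pb_kA$ is defined in the same way from words of any length whose letters carry a pebble from $\{0,\dots,k-1\}$. In a related tuple, the last pebble of a word must not be used again in the rest of a longer word.
\item $\M_kA$ is the unravelling to depth $k$ of a pointed structure with unary and binary relations.
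\end{itemize}
In each case $\eps$ takes the last letter and $\delta$ lists the prefixes. The coalgebras are forest-ordered structures in which related elements are comparable. For $\M_k$ they are trees rooted at the point. Coalgebra morphisms preserve order and height~\cite{AS21}. All three comonads preserve embeddings.

\subsection{Logical equivalence}

Every comonad comes with a class of coalgebras called \emph{paths}, closed under isomorphism. In the running examples these are the finite chains, including the empty chain for $\E_k$ and $\Pb_k$. A \emph{path embedding} $P\emb X$ is a coalgebra morphism out of a path which is an embedding of structures.

A coalgebra morphism $f\colon X\to Y$ is a \emph{pathwise-embedding} if $fe$ is an embedding for every path embedding $e$ into $X$. It is \emph{open} if, whenever $fe=ng$ for path embeddings $e\colon P\emb X$ and $n\colon Q\emb Y$ and a morphism $g\colon P\to Q$, there is a \emph{diagonal} $d\colon Q\to X$ with $dg=e$ and $fd=n$. We abbreviate open pathwise-embedding to \emph{OPE}.

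We write $A\equiv_\C B$ if there is a span of OPEs $FA\leftarrow Z\to FB$, and $A\equiv_{\#\C}B$ if $FA\cong FB$. For $\E_k$, $\Pb_k$ and $\M_k$, the relation $\equiv_\C$ is equivalence in equality-free infinitary logic with quantifier depth $k$, with $k$ variables, and with modal depth $k$, respectively. On finite structures $\equiv_{\#\C}$ is equivalence in the counting extension~\cite{AS21}. Equality is added by interpreting an extra binary symbol as the diagonal.

A morphism $f\colon X\to Y$ is a \emph{retract} of $f'\colon X'\to Y'$ if there are $m\colon X\to X'$ and $j\colon Y\to Y'$, with left inverses $r$ and $t$, such that $f'm=jf$ and $fr=tf'$. Every functor preserves retracts.

\begin{lemma}\label{l:closure}
For any comonad, the OPEs include the isomorphisms and are closed under composition and retracts.
\end{lemma}

\subsection{Kleisli laws}

Throughout, $I$ is a set, possibly infinite, $\C_i$ is a comonad on $\mathcal C_i$ for $i\in I$, and $\D$ is a comonad on $\mathcal D$. We write $\vec A$ for a family $(A_i)_{i\in I}$ and operate on families componentwise. A \emph{Kleisli law} for a functor $H\colon\prod_i\mathcal C_i\to\mathcal D$ is a natural transformation $\kappa\colon\D H\Rightarrow H\prod_i\C_i$ such that
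\begin{axioms}
\item[\textbf{(K1)}] $H(\vec\eps)\circ\kappa=\eps$,
\item[\textbf{(K2)}] $H(\vec\delta)\circ\kappa=\kappa\circ\D(\kappa)\circ\delta$.
\end{axioms}
It induces a functor between the Kleisli categories, or equivalently a functor $\lop$ on cofree coalgebras~\cite[Sec.~IV]{JMS}. This is given by $\lop(F\vec A)=FH(\vec A)$ and
\begin{equation}\label{eq:lift}
\eps\circ\lop(\vec u)=H(\eps\vec u)\circ\kappa
\end{equation}
for coalgebra morphisms $u_i\colon FA_i\to FB_i$. By (K1), $\lop(F\vec h)=FH(\vec h)$.

Let $\Ret(\C)$ be the full subcategory of $\EM(\C)$ on the retracts of cofree coalgebras. Idempotents split in $\EM(\D)$, because they split in $\mathcal D$. Hence $\lop$ extends to a functor
\[\textstyle\lop\colon\prod_i\Ret(\C_i)\to\EM(\D),\]
uniquely up to a natural isomorphism, which we suppress~\cite[Sec.~6.5]{Bor}.

The \emph{FVM theorem for the full logic} is~\eqref{eq:fvm} for the relations $\equiv_{\C_i}$ and $\equiv_\D$. The \emph{FVM theorem for counting logic} is~\eqref{eq:fvm} for $\equiv_{\#\C_i}$ and $\equiv_{\#\D}$. The latter follows from any Kleisli law, since $\lop$ preserves isomorphisms. For the former, Jakl, Marsden and Shah use the following axioms.
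\begin{axioms}
\item[\textbf{(S1$'$)}] $H$ preserves embeddings.
\item[\textbf{(S2$'$)}] Let $(P,\rho)$ be a path for $\D$, let $(X_i,\alpha_i)$ be $\C_i$-coalgebras, and let $f\colon P\to H(\vec X)$ satisfy $H(\vec\alpha)f=\kappa\,\D(f)\rho$. Then $f$ factors through $H(\vec e)$ for a family of path embeddings $e_i\colon P_i\emb X_i$, and some such family factors through all the others.
\end{axioms}

\begin{theorem}[{\cite[Sec.~V]{JMS}}]\label{t:jms}
Suppose that $\D$ preserves embeddings and that $H$ has a Kleisli law satisfying \emph{(S1$'$)} and \emph{(S2$'$)}. Then $\lop$ extends to a functor on all coalgebras that preserves embeddings. Every path embedding into $\lop(\vec X)$ factors through $\lop(\vec e)$ for a least family of path embeddings $\vec e$. The functor $\lop$ preserves OPEs, and $H$ satisfies the FVM theorem for the full logic.
\end{theorem}

\section{Tree-like comonads}\label{s:tree}

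The aim of this section is to show that the OPEs in the definition of $\equiv_\C$ are all retracts of the maps $F\pi$. This is what later lets us test an operation on blow-ups alone.

\subsection{Branches}

Let $\C$ preserve embeddings. A \emph{subcoalgebra} is the image of a coalgebra morphism that is an embedding. A coalgebra morphism whose image lies in a subcoalgebra factors through it, so subcoalgebras may be treated as subsets. Non-empty unions of subcoalgebras are subcoalgebras. A \emph{branch} of $X$ is the image of a path embedding into $X$.

We call such a comonad \emph{tree-like} if the following hold for every coalgebra $X$.
\begin{axioms}
\item[\textbf{(T1)}] There is a least branch, the \emph{root}. The branches contained in a given branch form a finite chain. The intersection of two branches is a branch.
\item[\textbf{(T2)}] Every element of $X$, and every tuple in a relation of $X$, lies in a branch.
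\item[\textbf{(T3)}] The image of a branch under a coalgebra morphism is a branch.
\end{axioms}
A tree-like comonad is \emph{strict} if it also satisfies:
\begin{axioms}
\item[\textbf{(T4)}] Branches are finite, and every coalgebra morphism is injective on every branch.
\end{axioms}
By (T1), every branch $P$ other than the root has a \emph{parent} $P^-$, the largest branch properly contained in it. We call $P$ a \emph{child} of $P^-$.

\begin{example}
The comonads $\E_k$, $\Pb_k$ and $\M_k$ are strict. The branches are the down-sets ${\downarrow}x$ of the forest order, together with $\emptyset$ in the unpointed cases. A coalgebra morphism $f$ maps ${\downarrow}x$ bijectively onto ${\downarrow}f(x)$.
\end{example}

\begin{remark}
If $\C$ preserves embeddings and $\EM(\C)$ is arboreal~\cite{AR,JR} with respect to surjections and embeddings, then $\C$ is tree-like. Indeed, the paths in a coalgebra $X$ form a tree, quotients of paths are paths, and $X$ is the colimit of its paths. This colimit is computed on underlying structures, which gives (T2). It is a tree-shaped colimit of injections, so two branches intersect in their meet.
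\end{remark}

\begin{lemma}\label{l:basic}
Let $\C$ be tree-like.
\begin{enumerate}
\item A pathwise-embedding $f$ maps each branch $P$ isomorphically onto $f(P)$, the root to the root, and the children of $P$ to children of $f(P)$. It is open if and only if, for each $P$, every child of $f(P)$ is the image of a child of $P$.
\item If a non-empty family of coalgebra morphisms into $X$ is jointly surjective, then every branch of $X$ is contained in the image of a branch under one of them.
\item Suppose coalgebra morphisms $d_P\colon P\to Y$ are given for all branches $P$ of $X$, and $d_P$ extends $d_{P^-}$ whenever $P$ is not the root. Then they are the restrictions of one coalgebra morphism $X\to Y$.
\item A pathwise-embedding that is monic in $\EM(\C)$ is an embedding.
\end{enumerate}
\end{lemma}

\subsection{Lifting against embeddings}

\begin{lemma}\label{l:lifting}
Let $\C$ be tree-like. Suppose that $fa=bm$ in $\EM(\C)$, where $f\colon Z\to Y$ is open and $m\colon X\to W$ is an embedding. Then there is $d\colon W\to Z$ with $dm=a$ and $fd=b$.
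\end{lemma}
\begin{proof}
Regard $X$ as a subcoalgebra of $W$. It contains a branch, and hence the root of $W$. By recursion on the branches $Q$ of $W$ we define $d_Q\colon Q\to Z$ with $fd_Q=b|_Q$.

If $Q\subseteq X$, put $d_Q=a|_Q$. Otherwise $Q$ has a parent $P$. By (T3), $d_P(P)$ and $b(Q)$ are branches, and $f$ maps the first into the second. Openness gives $d'\colon b(Q)\to Z$ such that $fd'$ is the inclusion and $d'f$ fixes $d_P(P)$ pointwise. Put $d_Q=d'b|_Q$. On $P$ this equals $d'fd_P=d_P$.

By Lemma~\ref{l:basic}.3 the $d_Q$ glue to a morphism $d$. Both equations follow from (T2).
\end{proof}

\subsection{Blow-ups}

A \emph{labelling} of a coalgebra $X$ is a function $\ell\colon X\to\lambda$ that sends the point, if there is one, to $0$. Given a coalgebra morphism $u\colon X\to FA$, the morphisms $v\colon X\to F(A\cdot\lambda)$ with $F\pi\circ v=u$ correspond bijectively to labellings, by the equation $\eps v=(\eps u,\ell)$. We write $v=\langle u,\ell\rangle$, so that $\langle u,\ell\rangle w=\langle uw,\ell w\rangle$. In particular, every subcoalgebra of $F(A\cdot\lambda)$ carries the labelling that corresponds to its inclusion.

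Call a branch of $F(A\cdot\lambda)$ \emph{good} if $F\pi$ is an embedding on it. For every branch $Q$ of $FA$ and every labelling $\ell$ of $Q$, the image of $\langle\mathrm{incl}_Q,\ell\rangle$ is a good branch. Let $T_\lambda A$ be the union of the good branches, and let $c_\lambda\colon T_\lambda A\to FA$ be the restriction of $F\pi$.

\begin{proposition}\label{p:retract}
Let $\C$ be tree-like.
\begin{enumerate}
\item The morphism $c_\lambda$ is an OPE.
\item Let $f\colon X\to Y$ be an OPE, where $Y$ is a retract of $FA$. For all $\lambda\geq\max(|X|,1)$, $f$ is a retract of $F\pi\colon F(A\cdot\lambda)\to FA$, and also of $c_\lambda$. In particular, $X$ lies in $\Ret(\C)$.
\item If $\C$ is strict, then $c_\lambda=F\pi$, and $Fh$ is an OPE for every strong surjection $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
1) By Lemma~\ref{l:basic}.2, every branch $P$ of $T_\lambda A$ lies in a good branch. So $c_\lambda$ is a pathwise-embedding. Given a branch $Q\supseteq c_\lambda(P)$ of $FA$, transport the labelling of $P$ to $c_\lambda(P)$ and extend it to a labelling $\ell$ of $Q$. Then $\langle\mathrm{incl}_Q,\ell\rangle$ is the required diagonal.

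2) Take $j\colon Y\to FA$ with left inverse $t$. Choose a labelling $\ell\colon X\to\lambda$ for which $m=\langle jf,\ell\rangle$ is monic; any injective labelling will do. Since $F\pi\circ m=jf$ is a pathwise-embedding, so is $m$. By Lemma~\ref{l:basic}.4, $m$ is an embedding. Lemma~\ref{l:lifting}, applied to $f\circ\id=(t\circ F\pi)\circ m$, gives $r$ with $rm=\id$ and $fr=t\circ F\pi$. So $f$ is a retract of $F\pi$. The morphism $m$ sends branches to good branches, so it factors through $T_\lambda A$. Restricting $r$ shows that $f$ is a retract of $c_\lambda$.

3) Let $P$ be a branch of $F(A\cdot\lambda)$ with labelling $\ell$. By (T4), the restriction $q\colon P\to F\pi(P)$ is bijective. The composite $\langle\mathrm{incl},\ell q^{-1}\rangle\circ q$ is the inclusion of $P$, so $q$ is an embedding. Thus every branch is good and $c_\lambda=F\pi$.

Let $h\colon B\to A$ be a strong surjection and let $\ell\colon B\to\lambda$ be injective, sending any point to $0$. Then $(h,\ell)\colon B\to A\cdot\lambda$ has a left inverse over $A$: send each pair $(a,\xi)$ outside its image to any preimage of $a$. So $h$ is a retract of $\pi$, and $Fh$ is an OPE by Lemma~\ref{l:closure}.
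\end{proof}

\section{FVM theorems without minimal decompositions}\label{s:decomp}

To solve a lifting problem for $\lop(\vec f)$, the proof of Theorem~\ref{t:jms} compares two decompositions of one path by passing through the minimal one. We first observe that any zigzag between them will do. We then show that for tree-like comonads no comparison is needed.

\subsection{Arbitrary comonads}

Let $K\colon\prod_i\EM(\C_i)\to\EM(\D)$ be a functor. A \emph{decomposition} of a path embedding $e\colon P\emb K(\vec X)$ consists of path embeddings $e_i\colon P_i\emb X_i$ and a morphism $e_0\colon P\to K(\vec P)$ with $K(\vec e)e_0=e$. A morphism of decompositions $(\vec e,e_0)\to(\vec e\,',e_0')$ is a family $\vec h$ with $e_i'h_i=e_i$ and $K(\vec h)e_0=e_0'$.
\begin{axioms}
\item[\textbf{(C1)}] $K$ sends families of path embeddings to pathwise-embeddings.
\item[\textbf{(C2)}] The category of decompositions of each path embedding into each $K(\vec X)$ is non-empty and connected.
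\end{axioms}
The functor $\lop$ of Theorem~\ref{t:jms} satisfies both axioms. It preserves embeddings, which gives (C1). Since $\lop(\vec e\,')$ is then monic, the least decomposition has a morphism to every other one, which gives (C2).

\begin{theorem}\label{t:connected}
For arbitrary comonads, a functor $K$ satisfying \emph{(C1)} and \emph{(C2)} preserves OPEs. If moreover $K(F\vec A)\cong FH(\vec A)$ for all $\vec A$, then $H$ satisfies the FVM theorem for the full logic.
\end{theorem}
\begin{proof}
Let $f_i\colon X_i\to Y_i$ be OPEs and let $e\colon P\emb K(\vec X)$ have a decomposition $(\vec e,e_0)$. Then $e_0$ and the $f_ie_i$ are path embeddings. By (C1), $e'=K(\vec f)e=K(\vec f\vec e)e_0$ is an embedding.

Call a decomposition $(\vec r,r_0)$ of $e'$ \emph{liftable} if there are $d_i$ with $f_id_i=r_i$ and $K(\vec d)r_0=e$. The decomposition $(\vec f\vec e,e_0)$ is liftable. Consider a morphism $\vec h\colon(\vec r,r_0)\to(\vec r\,',r_0')$. If its target is liftable by $\vec d\,'$, then its source is liftable by $\vec d\,'\vec h$. If its source is liftable by $\vec d$, then each $d_i$ is a path embedding. Openness of $f_i$ gives $d_i'$ with $d_i'h_i=d_i$ and $f_id_i'=r_i'$, and these lift the target. By (C2), every decomposition of $e'$ is liftable.

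Now suppose that $e'=ng$ for a path embedding $n$, and let $(\vec n,n_0)$ decompose $n$. Then $(\vec n,n_0g)$ decomposes $e'$, so it is liftable by some $\vec d$. The morphism $K(\vec d)n_0$ is a diagonal. For the last claim, apply $K$ to the given spans.
\end{proof}

\subsection{Path supports}

From now on the input comonads are tree-like. The relevant property of a Kleisli law is the following.
\begin{axioms}
\item[\textbf{(P)}] $\lop$ sends families of OPEs in the categories $\Ret(\C_i)$ to OPEs.
\end{axioms}

\begin{lemma}\label{l:P}
If the $\C_i$ are tree-like, then \emph{(P)} implies the FVM theorem for the full logic.
\end{lemma}
\begin{proof}
Given spans of OPEs $FA_i\leftarrow Z_i\to FB_i$, each $Z_i$ lies in $\Ret(\C_i)$ by Proposition~\ref{p:retract}.2. So we may apply $\lop$ to them.
\end{proof}

Our replacement for (S2$'$) uses supports in the sense familiar from nominal sets~\cite{Pit}.
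\begin{axioms}
\item[\textbf{(W)}] For every path embedding $e\colon P\emb FH(\vec A)$ there are branches $P_i$ of $FA_i$ with the following property. If homomorphisms $g_i,h_i\colon\C_iA_i\to B_i$ agree on $P_i$ for all $i$, then $H(\vec g)\kappa e=H(\vec h)\kappa e$.
\end{axioms}
This holds as soon as $\kappa e$ factors, merely as a function, through $H$ of the inclusions of some branches $P_i$. In particular it follows from the existence part of (S2$'$). Indeed, if $\rho$ is the coalgebra structure of $P$, then (K2) gives $H(\vec\delta)\kappa e=\kappa\,\D(\kappa e)\rho$, so (S2$'$) applies to $\kappa e$.

\begin{theorem}\label{t:support}
Let the $\C_i$ be tree-like and let $\D$ be any comonad. If $H$ has a Kleisli law satisfying \emph{(W)}, then \emph{(P)} holds, and $H$ satisfies the FVM theorem for the full logic.
\end{theorem}
\begin{proof}
Let $f_i\colon X_i\to Y_i$ be OPEs in $\Ret(\C_i)$, and let $e\colon P\emb\lop(\vec X)$ be a path embedding. Choose $m_i\colon X_i\to FA_i$ with left inverses $r_i$. As $\lop(\vec m)$ is a split monomorphism, $\lop(\vec m)e$ is a path embedding. Let $P_i$ be the branches that (W) provides for it.

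The restriction of $f_i$ to the branch $r_i(P_i)$ is an embedding into $Y_i$. Apply Lemma~\ref{l:lifting} to this embedding, with $a$ the inclusion and $b=\id$. We obtain $s_i\colon Y_i\to X_i$ such that $f_is_i=\id$ and $s_if_i$ fixes $r_i(P_i)$ pointwise.

The endomorphisms $m_is_if_ir_i$ and $m_ir_i$ of $FA_i$ therefore agree on $P_i$. By (W) and~\eqref{eq:lift}, their images under $\lop$ have the same composite with $\lop(\vec m)e$. Composing with $\lop(\vec r)$ gives
\[\lop(\vec s)\,\lop(\vec f)\,e=e.\]
Hence $\lop(\vec f)e$ is an embedding. If $\lop(\vec f)e=ng$, then $\lop(\vec s)n$ is a diagonal. This proves (P), and Lemma~\ref{l:P} gives the rest.
\end{proof}

\subsection{Examples}

\begin{example}\label{e:frechet}
In the empty signature, $\E_1$ is the identity comonad on sets, and its paths are the sets with at most one element. Let $H=K$ be the reduced product over the cofinite filter on $\mathbb N$ (see Section~\ref{s:reduced}). Axiom (C1) is trivial. A decomposition of the element represented by $(a_i)$ is a family of paths $P_i\subseteq X_i$ with $P_i=\{a_i\}$ for almost all $i$. Such families are closed under binary intersections, as are the decompositions of the empty path. So (C2) and (W) hold. There is no least family, so (S2$'$) fails.
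\end{example}

\begin{example}
Let $H$ expand a structure by the transitive closure $E^+$ of a binary relation $E$. This functor does not preserve embeddings. Let $\kappa\colon\Pb_kH(A)\to H(\Pb_{k+2}A)$ be the inclusion of words.

To see that $\kappa$ is a homomorphism, let $(s,t)$ be an $E^+$-pair in its domain. Append the interior of an $E$-walk from $\eps(s)$ to $\eps(t)$ to the longer of the two words, using the two new pebbles alternately. The resulting prefixes form an $E$-walk from $s$ to $t$. Naturality, (K1) and (K2) hold on underlying sets, and (W) holds because $\kappa$ maps branches onto branches. So Theorem~\ref{t:support} covers this familiar operation, whereas Theorem~\ref{t:jms} does not.
\end{example}

\begin{counter}\label{c:tree}
Theorem~\ref{t:support} fails for arbitrary input comonads. Let $\C$ be the identity comonad on directed graphs, with the graphs on at most one vertex as paths. Only (T2) fails. Let $H(A)$ be the set $A$ with a unary predicate for the vertices that have an outgoing edge. With $\D=\E_1$, the identity is a Kleisli law satisfying (W).

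Let $A$ be a single edge and $B$ a single vertex, both without loops. Two isolated vertices map onto each of them by an OPE, so $A\equiv_\C B$. But the predicate is non-empty in $H(A)$ and empty in $H(B)$.
\end{counter}

\section{An exact criterion}\label{s:exact}

Axiom (W) is still not necessary. The functor $A\mapsto A\times A$ on sets preserves OPEs for $\E_1$, although a pair of distinct elements is not supported by one branch. We therefore stop decomposing paths, and ask instead how $H$ treats duplicated elements.
\begin{axioms}
\item[\textbf{(D)}] For all $\vec A$ and all $\lambda\geq1$, the morphism
\[FH(\vec\pi)\colon FH(\vec A\cdot\lambda)\to FH(\vec A)\]
is an OPE in $\EM(\D)$.
\end{axioms}
This axiom mentions neither the Kleisli law nor the input comonads.

\begin{theorem}\label{t:exact}
Let the $\C_i$ be tree-like, let $\D$ be any comonad, and let $H$ have a Kleisli law.
\begin{enumerate}
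\item Axiom \emph{(D)} implies \emph{(P)}, and hence the FVM theorem for the full logic.
\item If the $\C_i$ are strict, then \emph{(P)} is equivalent to \emph{(D)}.
\item In general, \emph{(P)} holds if and only if $\lop(\vec c_\lambda)$ is an OPE for all $\vec A$ and $\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f_i$ be OPEs in $\Ret(\C_i)$. By Proposition~\ref{p:retract}.2 there are structures $A_i$ and a single $\lambda$ such that $\vec f$ is a retract both of $F\vec\pi$ and of $\vec c_\lambda$. Then $\lop(\vec f)$ is a retract both of $\lop(F\vec\pi)=FH(\vec\pi)$ and of $\lop(\vec c_\lambda)$. By Lemma~\ref{l:closure}, it is an OPE if either of these is. With Lemma~\ref{l:P}, this proves 1) and the sufficiency in 3).

Conversely, each $c_\lambda$ is an OPE in $\Ret(\C_i)$ by parts 1 and 2 of Proposition~\ref{p:retract}. So (P) implies that $\lop(\vec c_\lambda)$ is an OPE. In the strict case this morphism is $FH(\vec\pi)$, by part 3.
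\end{proof}

\begin{corollary}\label{c:strong}
Let the $\C_i$ be tree-like and let $\D$ be strict. A functor that has a Kleisli law and preserves strong surjections satisfies the FVM theorem for the full logic.
\end{corollary}
\begin{proof}
Axiom (D) holds by Proposition~\ref{p:retract}.3.
\end{proof}

\subsection{Simplifying the axiom}

Say that a homomorphism is \emph{$m$-strong} if it reflects relations on tuples with at most $m$ distinct entries.

\begin{lemma}\label{l:mstrong}
Let $\D$ be $\E_m$ or $\Pb_m$ and let $h$ be a surjective homomorphism. Then $Fh$ is an OPE if and only if it is a pathwise-embedding, if and only if $h$ is $m$-strong.
\end{lemma}

For these comonads (D) also has a logical meaning. Call $h\colon A\to B$ \emph{$\C$-elementary} if there are OPEs $f\colon Z\to FA$ and $g\colon Z\to FB$, and a section $s$ of $f$ with $gs=Fh$. In game terms, Duplicator has a winning strategy that allows every $a$ to be answered by $h(a)$. Preservation of elementary maps is thus the FVM theorem with parameters.

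\begin{corollary}\label{c:elementary}
Let the $\C_i$ be strict, let $\D$ be $\E_m$ or $\Pb_m$, and let $H$ have a Kleisli law. The following are equivalent.
\begin{enumerate}
\item $H(\vec\pi)$ is $m$-strong for all $\vec A$ and $\lambda$.
\item Property \emph{(P)} holds.
\item $H$ sends families of $\C_i$-elementary maps to $\D$-elementary maps.
\end{enumerate}
\end{corollary}
\begin{proof}
The map $H(\vec\pi)$ has a section, so it is surjective. Hence 1) and 2) are equivalent by Lemma~\ref{l:mstrong} and Theorem~\ref{t:exact}. For 2)$\Rightarrow$3), apply $\lop$ to the spans and sections, which lie in $\Ret(\C_i)$ by Proposition~\ref{p:retract}.2.

For 3)$\Rightarrow$1), note that $\pi$ is elementary: take $f=s=\id$ and $g=F\pi$. So $FH(\vec\pi)$ is a split monomorphism followed by an OPE. It is therefore a pathwise-embedding, and Lemma~\ref{l:mstrong} applies.
\end{proof}

On finite structures it is enough to test doubling.

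\begin{proposition}\label{p:finite}
Let $I$ be finite, let the $\C_i$ be tree-like, and let $H$ have a Kleisli law. If \emph{(D)} holds for $\lambda=2$ and all finite $\vec A$, then the FVM theorem for the full logic holds for finite structures.
\end{proposition}

\subsection{Examples}

\begin{example}
A comonad morphism $\D\Rightarrow\C$ is a Kleisli law for the identity functor. By Corollary~\ref{c:strong}, every such morphism with $\C$ tree-like and $\D$ strict shows that $\equiv_\C$ refines $\equiv_\D$. No condition on paths has to be checked.
\end{example}

The functor of Counterexample~\ref{c:tree} preserves strong surjections, so Theorem~\ref{t:exact} also fails for arbitrary input comonads. Next we show that a Kleisli law is not sufficient on its own.

\begin{counter}\label{c:parity}
Let $\C$ be $\E_k$, $\Pb_k$ or $\M_k$. In the first two cases let $N(A)$ be the universe of $A$. In the third, let $N(A)$ be the set of successors of the point under a fixed binary relation. Let $\nu\colon N(A)\to N(\C A)$ send $a$ to the play with the single move $a$, using pebble $0$ for $\Pb_k$. Then $\nu$ is natural, $N(\eps)\nu=\id$ and $N(\delta)\nu=\nu\nu$.

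For \emph{any} functor $G\colon\mathsf{Set}\to\mathcal D$ and \emph{any} comonad $\D$, the map $\kappa=G(\nu)\eps$ is a Kleisli law for $H=GN$. Axiom (K1) is immediate, and (K2) follows from
\[\kappa\,\D(\kappa)\,\delta=G(\nu)\,\kappa\,\eps\delta=G(\nu\nu)\,\eps=H(\delta)\,\kappa.\]

For a set $S$, let $L$ be the set of words over $S$ of even length. Let $G(S)$ have universe $\{*\}\uplus L\uplus(L\times S)$, with point $*$ if one is needed. A binary relation $E$ joins $*$ to each word $w$, and $w$ to each $(w,x)$. There are three unary predicates: $L$ itself, the set $U$ of words with a repeated letter, and the set $V$ of pairs $(w,x)$ such that $x$ occurs in $w$. Functions act letterwise, and injections induce embeddings. So $H$ preserves embeddings. The sentence
\[\exists x\,\bigl(Lx\wedge\neg Ux\wedge\forall y\,(Exy\to Vy)\bigr)\]
holds in $G(S)$ if and only if $|S|$ is finite and even. So does the modal formula $\Diamond(\neg U\wedge\Box V)$.

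Sets of sizes $k$ and $k+1$ are equivalent for $\E_k$ and $\Pb_k$, even when equality is added. Stars with $k$ and $k+1$ leaves are equivalent for $\M_k$. In each case their images under $H$ are inequivalent for $\E_2$, $\Pb_2$ and $\M_2$. The functor $H$ does not depend on $k$, so no increase in the input resources repairs the failure.
\end{counter}

\section{From counting logic to the full logic}\label{s:counting}

Theorem~\ref{t:exact} says when $\lop$ transports the spans that witness equivalence. We now characterise the FVM theorem itself, however it is witnessed. The tool is a description of $\equiv_\C$ in terms of $\equiv_{\#\C}$.

\subsection{Regular morphisms}

Let $p\colon X\to Y$ be an OPE, let $P$ be a branch of $X$, and let $Q$ be a child of $p(P)$. Write $L_p(P,Q)$ for the set of children of $P$ that $p$ maps onto $Q$. By Lemma~\ref{l:basic}.1, these sets are non-empty and, for fixed $P$, partition the children of $P$. Call $p$ \emph{$\lambda$-regular} if they all have cardinality $\lambda$.

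\begin{lemma}\label{l:regular}
Let $\C$ be tree-like and $\lambda$ infinite. Let $p\colon X\to Y$ be a $\lambda$-regular OPE and let $f\colon Z\to Y$ be an OPE.
\begin{enumerate}
\item If $Z$ has at most $\lambda$ branches, then there is a $\lambda$-regular OPE $X\to Z$.
\item If $f$ is $\lambda$-regular, then $X\cong Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define by recursion a map $\theta$ from branches of $X$ to branches of $Z$ with $f(\theta P)=p(P)$. It sends the root to the root. Given $\theta P$ and a child $Q$ of $p(P)$, it maps $L_p(P,Q)$ onto $L_f(\theta P,Q)$. In case 1) we choose this surjection to have all fibres of size $\lambda$. In case 2) we choose it to be a bijection.

The isomorphisms $(f|_{\theta P})^{-1}p|_P\colon P\to\theta P$ glue, by Lemma~\ref{l:basic}.3, to a pathwise-embedding $r\colon X\to Z$. In case 1), every child of $\theta P$ is the image of exactly $\lambda$ children of $P$. So $r$ is open, by Lemma~\ref{l:basic}.1, and $\lambda$-regular. In case 2), $\theta$ is an isomorphism of trees, and the inverses of the maps $P\to\theta P$ glue to an inverse of $r$.
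\end{proof}

\begin{theorem}\label{t:blowup}
For a strict comonad $\C$, the following are equivalent.
\begin{enumerate}
\item $A\equiv_\C B$.
\item $A\cdot\lambda\equiv_{\#\C}B\cdot\lambda$ for all sufficiently large $\lambda$.
\item $A\cdot\lambda\equiv_{\#\C}B\cdot\lambda$ for some $\lambda\geq1$.
\end{enumerate}
In particular, $\equiv_\C$ is transitive.
\end{theorem}
\begin{proof}
Clearly 2) implies 3). Given 3), the span $FA\leftarrow F(A\cdot\lambda)\cong F(B\cdot\lambda)\to FB$ proves 1), by Proposition~\ref{p:retract}.3.

Let $FA\leftarrow Z\to FB$ be a span of OPEs and let $\lambda\geq|Z|$ be infinite. Branches are finite, so $Z$ has at most $\lambda$ of them. The OPE $F\pi$ is $\lambda$-regular. Indeed, the members of $L_{F\pi}(P,Q)$ correspond bijectively to the extensions to $Q$ of the labelling transported from $P$, and $Q\setminus F\pi(P)$ is finite and non-empty. Lemma~\ref{l:regular}.1 gives $\lambda$-regular OPEs from $F(A\cdot\lambda)$ and from $F(B\cdot\lambda)$ to $Z$. By Lemma~\ref{l:regular}.2 these two coalgebras are isomorphic.
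\end{proof}

The FVM theorem we are after needs only the conclusion of the counting theorem, taken over all structures, finite or infinite. It does not even need $H$ to be a functor.

\begin{theorem}\label{t:transfer}
Let the $\C_i$ be strict, and let $\equiv_\D$ be transitive, as it is when $\D$ is strict. Let $H$ be an operation satisfying the FVM theorem for counting logic, for instance a functor with a Kleisli law. Then $H$ satisfies the FVM theorem for the full logic if and only if
\begin{equation}\label{eq:inv}
H(\vec A\cdot\lambda)\equiv_\D H(\vec A)\quad\text{for all $\vec A$ and all $\lambda\geq1$.}
\end{equation}
\end{theorem}
\begin{proof}
The condition is necessary because $A_i\cdot\lambda\equiv_{\C_i}A_i$, by Proposition~\ref{p:retract}.3. Conversely, suppose that $A_i\equiv_{\C_i}B_i$ for all $i$. By Theorem~\ref{t:blowup}, there is one $\lambda$ with $A_i\cdot\lambda\equiv_{\#\C_i}B_i\cdot\lambda$ for all $i$. Then
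\[H(\vec A)\equiv_\D H(\vec A\cdot\lambda)\equiv_{\#\D}H(\vec B\cdot\lambda)\equiv_\D H(\vec B),\]
and $\equiv_{\#\D}$ implies $\equiv_\D$ because isomorphisms are OPEs.
\end{proof}

\subsection{Examples}

\begin{example}\label{e:infinite}
Condition~\eqref{eq:inv} is strictly weaker than (D). Let $H(A)$ be the set $A\uplus\mathbb N$, with the diagonal as its only relation. This functor has a Kleisli law for $\C=\E_k$ and $\D=\E_2$, by the construction in Counterexample~\ref{c:parity}. All its values are infinite sets with equality, so they are equivalent. However, $H(\pi)$ is not $2$-strong for $A\neq\emptyset$ and $\lambda=2$. So $H$ satisfies the FVM theorem for sentences, but not the one with parameters.
\end{example}

For strict comonads and a functor with a Kleisli law, we have now shown
\[
\text{(S2$'$)}\Rightarrow\text{(W)}\Rightarrow\text{(P)}\Leftrightarrow\text{(D)}\Rightarrow\text{FVM}\Leftrightarrow\eqref{eq:inv}.
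\]
None of the three one-way implications can be reversed, by Example~\ref{e:frechet}, the functor $A\mapsto A\times A$, and Example~\ref{e:infinite}. By Counterexample~\ref{c:parity}, none of these conditions is automatic.

\section{Abstract FVM theorems for reduced products}\label{s:reduced}

For a filter $\mathcal F$ on $I$, the \emph{reduced product} $\prod_{\mathcal F}\vec A$ is the directed colimit of the products $H_J(\vec A)=\prod_{i\in J}A_i$, for $J\in\mathcal F$, along the projections. Reduced products preserve first-order equivalence~\cite[Sec.~6.3]{CK}. For ordinary products, \cite[Sec.~VI]{JMS} proves an FVM theorem uniformly in the comonad. Example~\ref{e:frechet} shows that (S2$'$) fails for reduced products, but Theorem~\ref{t:support} applies to them.

\begin{theorem}\label{t:reduced}
Let $\C$ be a tree-like comonad that preserves directed colimits. If $A_i\equiv_\C B_i$ for all $i\in I$, then $\prod_{\mathcal F}\vec A\equiv_\C\prod_{\mathcal F}\vec B$.
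\end{theorem}
\begin{proof}
Write $H=\prod_{\mathcal F}$, and let $q_J\colon H_J\Rightarrow H$ be the colimit maps. The map $\kappa^J=(\C(\mathrm{pr}_i))_{i\in J}$ is a Kleisli law for $H_J$~\cite[Sec.~VI]{JMS}, and these maps commute with the projections. As $\C$ preserves the colimit, there is a unique $\kappa$ with
\[\kappa\circ\C(q_J)=q_J\circ\kappa^J\qquad(J\in\mathcal F).\]
The maps $\C(q_J)$ are jointly surjective. So naturality, (K1) and (K2) can be checked after composing with them, where they reduce to the same properties of $\kappa^J$. For instance,
\begin{align*}
\kappa\,\C(\kappa)\,\delta\,\C(q_J)&=q_J\,\kappa^J\,\C(\kappa^J)\,\delta\\
&=q_J\,H_J(\vec\delta)\,\kappa^J=H(\vec\delta)\,\kappa\,\C(q_J).
\end{align*}

To verify (W), let $P$ be a branch of $FH(\vec A)$. By Lemma~\ref{l:basic}.2, $P\subseteq\C(q_J)(P')$ for some $J\in\mathcal F$ and some branch $P'$ of $FH_J(\vec A)$. For $i\in J$ let $P_i=\C(\mathrm{pr}_i)(P')$, which is a branch by (T3). For $i\notin J$ let $P_i$ be the root. If $w=\C(q_J)(w')$ with $w'\in P'$, then $\kappa(w)=q_J(\kappa^J(w'))$, and the coordinates of $\kappa^J(w')$ lie in the $P_i$. So $\kappa(P)$ lies in the image of $H(\vec P)$, and Theorem~\ref{t:support} applies.
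\end{proof}

\begin{example}
The comonads $\E_k$, $\Pb_k$ and $\M_k$ preserve directed colimits, since their elements and related tuples involve only finitely many elements and related tuples of the argument. So reduced products and ultraproducts preserve all three equivalences, with no loss of resources. Interpreting a symbol as the diagonal commutes with reduced products, so the same holds with equality.
\end{example}

\section{Conclusion}

For the standard game comonads, the gap between an FVM theorem for counting logic and one for the full logic is exactly sensitivity to duplicated elements. Preservation of embeddings and minimal decompositions are not needed. In practice, it is enough to exhibit a Kleisli law and to check that the operation preserves strong surjections.

Our exact criteria assume a Kleisli law or an FVM theorem for counting logic, and we do not characterise the operations that have one. For tree-like comonads that are not strict, we characterise only (P), and the test in Theorem~\ref{t:exact}.3 still refers to the lifting. As in~\cite{JMS}, the index set is fixed, so we do not address the part of the Feferman--Vaught theorem~\cite{FV} in which the index structure varies.

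\appendices

\section{Proofs omitted from Section~\ref{s:prelim}}

\begin{proof}[Proof of Lemma~\ref{l:closure}]
The claim about isomorphisms is clear, as is closure of pathwise-embeddings under composition. Let $f$ and $f'$ be OPEs with $f'fe=ng$, where $e$ and $n$ are path embeddings. Since $fe$ is a path embedding, openness of $f'$ gives $d$ with $dg=fe$ and $f'd=n$. Then $d$ is a path embedding, and openness of $f$ gives the diagonal.

Let $f$ be a retract of an OPE $f'$ by means of $m,j,r,t$, and let $e$ be a path embedding into the domain of $f$. Then $me$ is a path embedding. So $jfe=f'me$ is an embedding, and hence so is $fe$. If $fe=ng$ for a path embedding $n$, then $f'(me)=(jn)g$ has a diagonal $d$. The morphism $rd$ satisfies $rdg=e$ and $frd=tf'd=n$.
\end{proof}

\section{Proofs omitted from Section~\ref{s:tree}}

We first justify the facts about subcoalgebras. Let $m\colon S\to X$ be an embedding of coalgebras, and let $u$ be a coalgebra morphism with image in $m(S)$. Then $u=mu'$ for a homomorphism $u'$. The coalgebra equation for $u'$ holds after composing with the injective map $\C(m)$, so it holds.

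If $S$ is a non-empty union of subcoalgebras of $(X,\alpha)$, then $\alpha$ maps $S$ into the image of the embedding $\C S\to\C X$. So $\alpha$ restricts to a homomorphism $S\to\C S$, and the coalgebra laws are inherited by injectivity.

\begin{proof}[Proof of Lemma~\ref{l:basic}]
1) The restriction $P\to f(P)$ is a surjective embedding, hence an isomorphism. It matches the branches inside $P$ with the branches inside $f(P)$, which gives the claims about roots and children. If $f$ is open and $Q$ is a child of $f(P)$, then the image of a diagonal $Q\to X$ is a child of $P$ mapped onto $Q$.

Conversely, a lifting problem amounts to branches $P$ and $Q\supseteq f(P)$. Applying the condition along the chain from $f(P)$ to $Q$ gives a branch $P'\supseteq P$ with $f(P')=Q$. The inverse of $f|_{P'}$ is a diagonal.

2) The root lies in the image of any branch, by (T3). For any other branch $P$, pick $x\in P\setminus P^-$. By (T2) and (T3), $x$ lies in a branch $Q$ that is the image of a branch under a member of the family. Then $P\cap Q$ is a branch inside $P$ that is not contained in $P^-$. So $P\subseteq Q$.

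3) By induction, $d_P$ extends $d_Q$ whenever $Q\subseteq P$. So any $d_P$ and $d_{P'}$ agree on the branch $P\cap P'$. By (T2), their union is a homomorphism defined on all of $X$. The coalgebra equation holds on each branch, and hence everywhere.

4) Let $m\colon X\to Y$ be a monic pathwise-embedding. Suppose that $m(x_1),\dots,m(x_n)$ lie in a branch $Q$ of $Y$, and choose branches $P_j\ni x_j$. The branches $Q_j=Q\cap m(P_j)$ form a chain; say $Q_1$ is the largest. Let $s_j\colon Q_j\to X$ be the restriction of $(m|_{P_j})^{-1}$. Since $m$ is monic, $s_j=s_1|_{Q_j}$. Hence every $x_j=s_j(m(x_j))$ lies in $P_1$, on which $m$ is an embedding. By (T2), this applies to any two elements with the same image, and to any tuple whose image is related. So $m$ is injective and reflects relations.
\end{proof}

\section{Proofs omitted from Section~\ref{s:exact}}

\begin{proof}[Proof of Lemma~\ref{l:mstrong}]
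The map $Fh$ acts letterwise, so it is injective on branches. As $h$ is surjective, every one-letter extension of the image of a word is the image of a one-letter extension of that word. By Lemma~\ref{l:basic}.1, $Fh$ is therefore open as soon as it is a pathwise-embedding.

A related tuple of words has at most $m$ distinct entries. For $\E_m$ this is because they have distinct lengths, and for $\Pb_m$ because they have distinct last pebbles. Lengths and pebbles are unchanged by $Fh$. So if $h$ is $m$-strong, then $Fh$ reflects relations on each branch.

Conversely, let a tuple have the distinct entries $b_1,\dots,b_n$, with $n\leq m$. Play them in order, using distinct pebbles in the case of $\Pb_m$. If $Fh$ reflects relations on the resulting branch, then $h$ reflects them on the tuple.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
The projection $A\cdot2^n\to A$ is isomorphic to a composite of $n$ projections with $\lambda=2$. By Lemma~\ref{l:closure}, (D) holds for finite structures and all $\lambda=2^n$.

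Let $A$ and $B$ be finite, and let $f\colon Z\to FA$ and $g\colon Z\to FB$ be OPEs. Consider the induced morphism $q\colon Z\to FA\times FB=F(A\times B)$. Its image $Z'$ is a union of branches, hence a subcoalgebra. The morphism $q$ is a pathwise-embedding, because $f$ factors through it. By parts 1 and 2 of Lemma~\ref{l:basic}, every branch of $Z'$ is the isomorphic image of a branch of $Z$. It follows from Lemma~\ref{l:basic}.1 that the two projections out of $Z'$ are OPEs. So we may assume that $f$ and $g$ are jointly monic.

Choose an injection $\iota\colon B\to2^n$, sending the point to $0$ in the pointed case. Then $\langle f,\iota\eps g\rangle\colon Z\to F(A\cdot2^n)$ is monic, since a morphism into $FB$ is determined by its composite with $\eps$. The proof of Proposition~\ref{p:retract}.2 shows that $f$ is a retract of $F\pi$ with $\lambda=2^n$. The same holds for $g$ when $n$ is large.

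As $I$ is finite, one $n$ serves for all the given spans. Their images under $\lop$ form a span of OPEs, as in the proof of Theorem~\ref{t:exact}.
\end{proof}

\end{document}
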